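\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Curve}{\mathrm{C}}
\newcommand{\Ainf}{\mathrm{A}_\infty}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Asf}{\mathsf{A}}
\newcommand{\Bsf}{\mathsf{B}}
\newcommand{\fsf}{\mathsf{f}}
\newcommand{\msf}{\mathsf{m}}
\newcommand{\xsf}{\mathsf{x}}
\newcommand{\ysf}{\mathsf{y}}
\newcommand{\Xsf}{\mathsf{X}}
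\newcommand{\Ysf}{\mathsf{Y}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\vC}{\check{\mathrm{C}}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mono}{Mono}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Crepant curves via a single Maurer--Cartan element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Brown and Wemyss which computes every $\Ainf$-product on the Ext algebra of a $(-3,1)$-curve from the gluing of its neighbourhood. The curve is cut out by a section of a rank two bundle, and on the resulting Koszul complex the whole $\Ainf$-quasi-isomorphism can be written as one closed formula. Checking the formula needs no matrices, no induction and no division into cases. The argument is valid over any field, and it also applies to the analogous curves with normal bundle $\cO(-n-2)\oplus\cO(n)$.
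\end{abstract}
\maketitle

\section{Introduction}

The deformations of a rational curve $\Curve$ in a Calabi--Yau $3$-fold $\cX$, whether classical, noncommutative or derived, are governed by the DG-algebra $\RHom_\cX(\cO_\Curve,\cO_\Curve)$. Its minimal model can rarely be written down. Brown and Wemyss \cite{BW1} achieved this for a large class of $(-3,1)$-curves, and found that the higher products simply list the coefficients of the transition function. Gluings of the same shape have since become the models in their classification of smooth $3$-fold flops \cite{BW2}.

The aim here is to give a proof which is as short as that answer suggests.

\subsection{Geometric Setup}
Let $\K$ be a field. Fix scalars $\lambda_{jk}\in\K$ for $j,k\geq0$, almost all zero, with $\lambda_{jk}=0$ whenever $j+k\leq2$, and put
\[
\Phi(v)=\sum_{j,k}\lambda_{jk}\,a^{-k-1}v^{j+k-1}\;\in\; v^2\,\K[a^{\pm1},v].
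\]
Let $\cX$ be the union of $\cU_1=\mathbb{A}^3_{a,v_2,v_1}$ and $\cU_2=\mathbb{A}^3_{b,w_2,w_1}$, where on $\cU_{12}=\{a\neq0\}=\{b\neq 0\}$
\begin{equation}\label{eq:glue}
b=a^{-1},\qquad w_2=a^{-1}v_2,\qquad w_1=a^3\bigl(v_1+\Phi(v_2)\bigr).
\end{equation}
This is the glue \cite[(1.1)]{BW1}. The equations $v_1=v_2=0$ and $w_1=w_2=0$ define $\mathbb{P}^1\cong\Curve\subset\cX$.

\subsection{Main Result}
Let $\Asf$ be the graded vector space with basis $1$ in degree zero, $\xsf,\ysf$ in degree one, $\Xsf,\Ysf$ in degree two, and $\sfr$ in degree three. The signs below follow the same convention as \cite{BW1}, which is spelled out in \S\ref{subsec:signs}.

\begin{thm}[{Brown--Wemyss \cite[1.1]{BW1}}]\label{thm:main}
The following rules make $\Asf$ into a strictly unital $\Ainf$-algebra, which is quasi-isomorphic to $\RHom_\cX(\cO_\Curve,\cO_\Curve)$.
\begin{enumerate}
\item If $n\geq2$ and the sequence $e_1,\hdots,e_n$ consists of $j$ copies of $\xsf$ and $k$ copies of $\ysf$, in any order, then
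\[
\msf_n(e_1,\hdots,e_n)=\lambda_{j+1,k}\,\Xsf+\lambda_{j,k+1}\,\Ysf.
\]
\item $\msf_2(\Xsf,\xsf)=\msf_2(\Ysf,\ysf)=\sfr$ and $\msf_2(\xsf,\Xsf)=\msf_2(\ysf,\Ysf)=-\sfr$.
\item Every other product of $\xsf,\ysf,\Xsf,\Ysf,\sfr$ is zero, as is $\msf_1$.
\end{enumerate}
\end{thm}

\subsection{Method and Earlier Work}
The proof in \cite{BW1}, which is the only earlier one known to us, resolves $\cO_\Curve$ by sums of line bundles of ranks $1,3,3,1$. It constructs several families of matrix homotopies, then runs the algorithm of Kadeishvili \cite{Kad} by an induction which tracks the first and last inputs of each product. None of this is used below. There are two changes.

First, $\Curve$ is the zero locus of a section of a rank two bundle, so it has a global Koszul resolution. Three operators $p,q,\theta$ on this resolution replace all of the matrices. Second, the products are treated all at once. An $\Ainf$-morphism out of $\Asf$ can be specified by one Maurer--Cartan element $\tau$, with coefficients in a free algebra $\Gamma$ dual to $\Asf$, and we write $\tau$ down in \eqref{eq:tau}. The Maurer--Cartan equation turns out to be linear, because $p^2=0$. It holds because $z=x+ay$ commutes with $\Phi(z)$, even though $x$ and $y$ do not commute.

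The formula for $\tau$ is modelled on work of Katz \cite[\S2]{Katz}, who follows Namba \cite{Namba}. For commuting $x$ and $y$, Katz obtains the versal family by putting $v_2=x+ay$ and splitting the transition function according to powers of $a$. The same substitution with matrix entries underlies Ferrari's prediction \cite{Ferrari} for the superpotential. What is added here is the closed form of the homotopies that lift Katz's family to the DG-algebra $\Gamma$.

The remaining ingredients are standard. The bundle is an instance of Serre's construction (see \cite{Hartshorne}), and gluing local Koszul complexes by a Maurer--Cartan \v{C}ech cochain goes back to Toledo--Tong \cite{TT}. The \v{C}ech model, and the translation between $\Ainf$-algebras and free DG-algebras, were applied to curves by Aspinwall--Katz \cite{AK}; see also \cite{Segal,HK}. Short proofs of the two general facts that we need are included, as \ref{lem:model} and \ref{lem:dictionary}.

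\subsection*{Conventions}
The field $\K$ has arbitrary characteristic, and all $\lambda_{jk}$ may be zero. Gradings are cohomological, $[-,-]$ is the graded commutator, and tensor products of DG-algebras obey the Koszul sign rule.

\section{Constructing the DG-model}\label{sec:model}

This section builds the Koszul resolution of $\cO_\Curve$, forms its \v{C}ech DG-algebra $\cC$, and records a basis of the cohomology.

\subsection{The Koszul Resolution}
Put $g(v)=\Phi(v)/v$, which is a polynomial divisible by $v$. Let $\cV$ be the rank two bundle with frame $p,q$ on $\cU_1$ and frame $p',q'$ on $\cU_2$, where
\begin{equation}\label{eq:frames}
p'=a^{-3}p,\qquad q'=a\bigl(q-g(v_2)\,p\bigr).
\end{equation}
By \eqref{eq:glue}, $v_1p+v_2q=w_1p'+w_2q'$. This defines a global section $\sigma$ of $\cV$, which on each chart is given by a regular sequence cutting out $\Curve$. Hence the Koszul complex
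\[
\cE=\bigl(\textstyle\bigwedge^2\cV^*\to\cV^*\to\cO_\cX\bigr),
\]
placed in degrees $-2,-1,0$, is a resolution $\pi\colon\cE\to\cO_\Curve$.

Regard sections of $\cV$ as degree one endomorphisms of $\cE$, acting by contraction. The sheaf of DG-algebras $\sEnd(\cE)$ then has differential $\delta=[\sigma,-]$. On $\cU_1$, let $\theta$ be the degree $-1$ endomorphism $q^*\wedge-$, where $p^*,q^*$ is the dual frame. Then
\begin{equation}\label{eq:clifford}
\begin{gathered}
p^2=q^2=[p,q]=[p,\theta]=0,\qquad [q,\theta]=1,\\
\delta p=\delta q=0,\qquad \delta\theta=v_2,\qquad \pi\theta=0.
\end{gathered}
\end{equation}
Note also that $p'q'=a^{-2}pq$.

\subsection{The \v{C}ech Algebra}
For a complex of sheaves $(\cF,\delta)$ on $\cX$, let $\vC(\cF)$ be the complex with terms $\cF^n(\cU_1)\oplus\cF^n(\cU_2)\oplus\cF^{n-1}(\cU_{12})$ and differential
\begin{equation}\label{eq:D}
\dd(c_1,c_2,c_{12})=(\delta c_1,\;\delta c_2,\;c_1-c_2-\delta c_{12}).
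\end{equation}
This is a shifted cone. Thus a map of complexes which is a quasi-isomorphism on sections over each of the affine sets $\cU_1,\cU_2,\cU_{12}$ induces a quasi-isomorphism on $\vC$.

Set $\cC=\vC(\sEnd(\cE))$. This is a DG-algebra, with unit $(1,1,0)$ and product
\begin{equation}\label{eq:star}
c\star c'=\bigl(c_1c_1',\;c_2c_2',\;c_{12}c_2'+(-1)^{|c|}c_1c_{12}'\bigr).
\end{equation}
As usual, $\RHom_\cX(\cO_\Curve,\cO_\Curve)$ means the DG-algebra $\cB=\Hom^\bullet(\cI,\cI)$, where $\cI$ is an injective resolution of $\cO_\Curve$. The following is well known; see e.g.\ \cite{AK,LS}.

\begin{lemma}\label{lem:model}
The \textnormal{DG}-algebras $\cC$ and $\cB$ are quasi-isomorphic.
\end{lemma}
\begin{proof}
Let $\varphi$ be the composite $\cE\to\cO_\Curve\to\cI$, and let $M=\vC(\sHom(\cE,\cI))$, which is a DG $\cB$-$\cC$-bimodule via \eqref{eq:star}. Composing with $\varphi$ gives maps $\cB\to M\leftarrow\cC$. The first is a quasi-isomorphism since $\cI$ is injective and $\sHom(\cE,\cI)$ has flasque terms. The second is a quasi-isomorphism since it is one over each of the three affine sets.

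Give the triples $(\beta,c,m)\in\cB^n\oplus\cC^n\oplus M^{n-1}$ the product \eqref{eq:star} and the differential \eqref{eq:D}, reading $c_1-c_2$ as $\beta\varphi-\varphi c$. They form a DG-algebra which surjects onto both $\cB$ and $\cC$. The two kernels are shifted cones of the above quasi-isomorphisms, so are acyclic.
\end{proof}

The proof applies to any finite resolution by vector bundles, so $\cC$ is also quasi-isomorphic to the particular \v{C}ech algebra used in \cite{BW1}.

\subsection{Cohomology}
Write $\bar c=\pi\circ c$.

\begin{lemma}\label{lem:basis}
The map $\cC\to\vC(\sHom(\cE,\cO_\Curve))$ sending $c\mapsto\bar c$ is a quasi-isomorphism, and the cohomology of its target has basis
\[
(\bar1,\bar1,0),\quad(\bar q,\bar q,0),\quad(a\bar q,a\bar q,0),\quad
(0,0,a^{-1}\bar p),\quad(0,0,a^{-2}\bar p),\quad(0,0,a^{-1}\overline{pq}).
\]
\end{lemma}
\begin{proof}
The first claim holds since $\cE$ is a bounded complex of free modules over each of the three affine sets. Both $\sigma$ and $g(v_2)$ vanish on $\Curve$. So $\sHom(\cE,\cO_\Curve)$ has zero differential, and by \eqref{eq:frames} it has frame $\bar1,\bar q,\bar p,\overline{pq}$ on $\cU_1$ and frame $\bar1,a\bar q,a^{-3}\bar p,a^{-2}\overline{pq}$ on $\cU_2$. It is therefore the sum of $\cO,\cO(1),\cO(-3),\cO(-2)$ on $\mathbb{P}^1$, and the list is the monomial basis of their \v{C}ech cohomology.
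\end{proof}

\section{The Dual Algebra}\label{sec:dual}

This section packages the products in \ref{thm:main} as a differential on a free algebra, and reduces the theorem to finding a Maurer--Cartan element.

\subsection{Generating Series}\label{subsec:series}
Let $\Gamma=\K\langle x,y,\xi,\eta,t\rangle$, with generators in degrees $0,0,-1,-1,-2$. Write $\Mono_{j,k}$ for the sum of all words with $j$ letters $x$ and $k$ letters $y$. Let $d$ be the degree one derivation of $\Gamma$ with $dx=dy=0$ and
\begin{equation}\label{eq:d}
d\xi=-\sum\lambda_{j+1,k}\Mono_{j,k},\quad
d\eta=-\sum\lambda_{j,k+1}\Mono_{j,k},\quad
dt=-[x,\xi]-[y,\eta].
\end{equation}
In $\Gamma[a^{\pm1}]$, where $a$ is central and $da=0$, set
\[
z=x+ay,\qquad\rho=a^{-1}\xi+a^{-2}\eta.
\]
Split $\Phi(z)$ and $[z,\rho]$ according to the exponent of $a$, as follows.
\[
\begin{array}{ll}
\Phi(z)=\Phi_++\Phi_\circ+\Phi_- &\text{with exponents in }[0,\infty),\ \{-1,-2\},\ (-\infty,-3],\\[1mm]
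{[z,\rho]}=\Psi_++\Psi_\circ+\Psi_- &\text{with exponents in }[0,\infty),\ \{-1\},\ (-\infty,-2].
\end{array}
\]
Since $z^n=\sum_{j+k=n}a^k\Mono_{j,k}$, the coefficients of $a^{-1}$ and $a^{-2}$ in $\Phi(z)$ are the two sums in \eqref{eq:d}. Also $\Psi_\circ=a^{-1}([x,\xi]+[y,\eta])$. Thus \eqref{eq:d} says that
\begin{equation}\label{eq:dshort}
d\rho=-\Phi_\circ,\qquad a^{-1}dt=-\Psi_\circ.
\end{equation}

\begin{lemma}\label{lem:key}
We have $d\Psi_\pm=[z,\Phi_\pm]$ and $d^2=0$.
\end{lemma}
\begin{proof}
Since $z$ commutes with $\Phi(z)$,
\[
d[z,\rho]=-[z,\Phi_\circ]=[z,\Phi_+]+[z,\Phi_-].
\]
On the right, the first term has exponents $\geq0$ and the second has exponents $\leq-2$. Comparing exponents gives $d\Psi_\pm=[z,\Phi_\pm]$ and $d\Psi_\circ=0$. The latter says that $d^2t=0$, and the derivation $d^2$ kills the other generators for degree reasons.
\end{proof}

\subsection{Recap on \texorpdfstring{$\Ainf$}{A-infinity}-morphisms}\label{subsec:signs}
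Let $T$ be the vector space with basis all words in $\xsf,\ysf,\Xsf,\Ysf,\sfr$, where these letters are given the shifted degrees $0,0,1,1,2$. The $\msf_n$ define a degree one coderivation $\Bsf$ of $T$, by
\[
\Bsf(e_1\cdots e_n)=\sum_{r,s}(-1)^{|e_1\cdots e_r|}\,e_1\cdots e_r\,\msf_s(e_{r+1},\hdots,e_{r+s})\,e_{r+s+1}\cdots e_n,
\]
and the $\Ainf$-relations say that $\Bsf^2=0$. The DG-algebra $\cC$ is viewed as an $\Ainf$-algebra with $\msf_1=\dd$ and $\msf_2(c,c')=(-1)^{|c|+1}c\star c'$. An $\Ainf$-morphism to $\cC$ is then a degree one map $\fsf\colon T\to\cC$, zero on the empty word, such that for all words $u$
\begin{equation}\label{eq:morphism}
\fsf(\Bsf u)=\dd\fsf(u)+\sum_{u=u'u''}(-1)^{|u'|}\,\fsf(u')\star\fsf(u'').
\end{equation}
Its restriction to words of length $n$ is written $\fsf_n$.

The unit is adjoined formally. Set $\msf_2(1,e)=-e$ and $\msf_2(e,1)=(-1)^{i+1}e$ for $e\in\Asf_i$, set $\fsf_1(1)=1$, and let all higher $\msf_n$ and $\fsf_n$ vanish when an input is $1$. This always preserves the $\Ainf$-relations and \eqref{eq:morphism}.

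\begin{lemma}\label{lem:dictionary}
With notation as above, the following hold.
\begin{enumerate}
\item The rules in \textnormal{\ref{thm:main}} define an $\Ainf$-structure on $\Asf$.
\item Let $\tau\in\cC\otimes\Gamma$ have degree one and no constant term, and suppose that $\dd\tau+\tau\star\tau=0$, where $\dd$ now denotes the total differential. Then there is a strictly unital $\Ainf$-morphism $\fsf\colon\Asf\to\cC$ such that $\fsf_1$ sends $\xsf,\ysf,\Xsf,\Ysf,\sfr$ to the coefficients of $x,y,\xi,\eta,t$ in $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The graded dual of $T$ is an algebra under
\[
(\gamma\gamma')(u)=\sum_{u=u'u''}(-1)^{|\gamma'||u'|}\gamma(u')\gamma'(u'').
\]
Embed $\Gamma$ in it by making $x,y,\xi,\eta,t$ dual to $\xsf,\ysf,\Xsf,\Ysf,\sfr$, so that up to sign the monomials are dual to the words. Since $\Bsf$ is a coderivation, $\gamma\mapsto(-1)^{|\gamma|}\gamma\circ\Bsf$ is a derivation. By the rules in \ref{thm:main}, its values on the generators are exactly \eqref{eq:d}. Hence $d\gamma=(-1)^{|\gamma|}\gamma\circ\Bsf$ for all $\gamma\in\Gamma$, and so $d^2=0$ gives $\Bsf^2=0$.

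(2) Write $\tau=\sum c_i\otimes\gamma_i$ with $|c_i|+|\gamma_i|=1$, and set $\fsf(u)=\sum\gamma_i(u)c_i$. Then
\[
\dd\tau=\sum\bigl(\dd c_i\otimes\gamma_i+(-1)^{|c_i|}c_i\otimes d\gamma_i\bigr),\qquad
\tau\star\tau=\sum(-1)^{|\gamma_i||c_j|}(c_i\star c_j)\otimes\gamma_i\gamma_j.
\]
Evaluated on $u$, the first gives $\dd\fsf(u)-\fsf(\Bsf u)$. The second gives the sum in \eqref{eq:morphism}, since $\gamma_i(u')\neq0$ forces $|\gamma_i|=-|u'|$. Thus \eqref{eq:morphism} holds.
\end{proof}

\section{The \texorpdfstring{$\Ainf$}{A-infinity} Minimal Model}\label{sec:main}

This section writes down $\tau$, verifies the Maurer--Cartan equation, and deduces \ref{thm:main}.

\subsection{The Maurer--Cartan Element}
Elements of $\cC\otimes\Gamma$ are triples of sections of $\sEnd(\cE)\otimes\Gamma$. Their differential and product are still given by \eqref{eq:D} and \eqref{eq:star}, with $\delta$ replaced by the total differential $\nabla$ of $\sEnd(\cE)\otimes\Gamma$. We drop the symbol $\otimes$, and abbreviate $v=v_2$.

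The divided difference
\[
h=z\cdot\frac{g(v)-g(z)}{v-z}
\]
is a polynomial over $\K[a^{\pm1}]$ in the commuting elements $v$ and $z$. In particular $h$ commutes with $z$, and $(v-z)h=g(v)z-\Phi(z)$. Put
\[
\omega_\pm=\Phi_\pm-q\Psi_\pm,\qquad\mu=\theta h-\rho-a^{-1}qt,
\]
which have degrees $0$ and $-1$ respectively, and define
\begin{equation}\label{eq:tau}
\boxed{\;\tau=\Bigl(-qz+p\,\omega_+,\quad-qz+p\bigl(g(v)z-\omega_-\bigr),\quad p\,\mu\Bigr).\;}
\end{equation}

\begin{prop}\label{prop:MC}
The triple $\tau$ is a degree one element of $\cC\otimes\Gamma$ with no constant term, and $\dd\tau+\tau\star\tau=0$.
\end{prop}
\begin{proof}
The first entry involves no negative powers of $a$, so is regular on $\cU_1$. By \eqref{eq:frames} the second equals
\[
-q'(bx+y)-p'(a^3\Phi_-)+p'q'(a^2\Psi_-),
\]
which is regular on $\cU_2$ since $a^3\Phi_-$ and $a^2\Psi_-$ lie in $\Gamma[b]$. So $\tau\in\cC\otimes\Gamma$, and visibly it has degree one and no constant term.

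Restriction to $\cU_{12}$ is injective, so the equation can be checked there. Write
\[
\tau=(-qz+p\omega_1,\,-qz+p\omega_2,\,p\mu),\qquad\partial=\nabla-[qz,-].
\]
By \eqref{eq:clifford}, both $p$ and $qz$ are closed and square to zero, and $p$ graded-commutes with every term present. Hence \eqref{eq:D} and \eqref{eq:star} give
\begin{align*}
(\dd\tau+\tau\star\tau)_i&=-p\nabla\omega_i-qz\,p\omega_i-p\omega_i\,qz=-p\,\partial\omega_i\qquad(i=1,2),\\
(\dd\tau+\tau\star\tau)_{12}&=p(\omega_1-\omega_2)+p\nabla\mu-p\mu\,qz+qz\,p\mu=p\,(\omega_1-\omega_2+\partial\mu).
\end{align*}
It remains to compute $\partial$. Again by \eqref{eq:clifford}, for any $\gamma\in\Gamma[a^{\pm1},v]$,
\[
\partial\gamma=d\gamma-q[z,\gamma],\qquad\partial(q\gamma)=-q\,d\gamma,\qquad\partial(\theta h)=(v-z)h.
\]
So $\partial(g(v)z)=0$, and by \ref{lem:key}
\[
\partial\omega_\pm=-q[z,\Phi_\pm]+q\,d\Psi_\pm=0.
\]
Thus $\partial\omega_1=\partial\omega_2=0$. Lastly, by \eqref{eq:dshort},
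\begin{align*}
\partial\mu&=\bigl(g(v)z-\Phi(z)\bigr)+\bigl(\Phi_\circ+q[z,\rho]\bigr)-q\Psi_\circ\\
&=g(v)z-\omega_+-\omega_-\\
&=\omega_2-\omega_1.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of the Main Result}
\begin{proof}[Proof of \textnormal{\ref{thm:main}}]
By \ref{lem:dictionary} and \ref{prop:MC}, $\Asf$ is an $\Ainf$-algebra and $\tau$ defines an $\Ainf$-morphism $\fsf\colon\Asf\to\cC$. Composing with $\pi$ kills both $g(v)$ and $p\theta=-\theta p$. Moreover $\Phi_\pm$ and $\Psi_\pm$ involve only monomials of length at least two in $\Gamma$. So, modulo such monomials,
\[
-\bar\tau\equiv\bigl(\,\bar q\,(x+ay),\;\;\bar q\,(x+ay),\;\;\bar p\,(a^{-1}\xi+a^{-2}\eta)+a^{-1}\overline{pq}\,t\,\bigr).
\]
The coefficients of $x,y,\xi,\eta,t$ here are the last five basis elements in \ref{lem:basis}, and $\fsf_1(1)$ maps to the first. Therefore $\fsf_1$ is a quasi-isomorphism, and the result follows by \ref{lem:model}.
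\end{proof}

\begin{remark}
The theorem also holds for a curve in any noetherian $\K$-scheme which is only locally modelled on \eqref{eq:glue}, meaning that the formal neighbourhoods are isomorphic. Indeed, the minimal injective resolution of $\cO_\Curve$ lies in the category of quasi-coherent sheaves supported on $\Curve$, and this category depends only on the formal neighbourhood.
\end{remark}

\begin{remark}
To see where \eqref{eq:tau} comes from, note that on $\cU_1$ it deforms the Koszul differential $\sigma$ to
\[
(v_1+\Phi_+)\,p+(v_2-z)\,q-pq\,\Psi_+.
\]
The first two terms are the equations of the family in \cite[\S2]{Katz}. When $x$ and $y$ do not commute, neither do these two equations, and the third term is the homotopy that compensates.
\end{remark}

\section{Corollaries}

This section recovers the superpotential, then records what the same proof gives for other normal bundles.

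\subsection{The Superpotential}
Suppose that $\K$ has characteristic zero, and set $\mathsf{W}=\sum\frac{\lambda_{jk}}{j+k}\Mono_{j,k}$. Up to cyclic rotation, this is the sum of free necklace polynomials in \cite{BW1}. Rotation permutes the words in $\Mono_{j,k}$, so the cyclic derivatives of $\mathsf{W}$ are $-d\xi$ and $-d\eta$. Thus, after changing the signs of $\xi$ and $\eta$, $\Gamma$ is the Ginzburg DG-algebra \cite{Ginz} of $\mathsf{W}$.

The noncommutative deformation algebra of $\cO_\Curve$ is the completed tensor algebra on $\Asf_1^*$, modulo the closed ideal generated by the image of the dual of $\sum\msf_n\colon\bigoplus_n\Asf_1^{\otimes n}\to\Asf_2$; see e.g.\ \cite{Kaw}. As in \cite{BW1}, it is therefore the Jacobi algebra of $\mathsf{W}$.

\subsection{Other Normal Bundles}
Let $\K$ again be arbitrary. Fix $n\geq0$ and any element $\Phi=\sum_{r\geq2}\phi_r(a)v^r$ of $v^2\K[a^{\pm1},v]$, and replace \eqref{eq:glue} by
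\[
b=a^{-1},\qquad w_2=a^{-n}v_2,\qquad w_1=a^{n+2}\bigl(v_1+\Phi(v_2)\bigr).
\]
Now $\Curve$ has normal bundle $\cO(-n-2)\oplus\cO(n)$. Gluings of this kind are studied in \cite{Katz,Ferrari}.

\begin{cor}
For this glue, $\RHom_\cX(\cO_\Curve,\cO_\Curve)$ is quasi-isomorphic to the strictly unital $\Ainf$-algebra with basis $1$, $\xsf_0,\hdots,\xsf_n$, $\Xsf_0,\hdots,\Xsf_n$, $\sfr$ in degrees $0,1,2,3$ respectively, whose nonzero products not involving $1$ are given by
\[
\msf_r(\xsf_{i_1},\hdots,\xsf_{i_r})=\sum_{i=0}^n\Res_{a=0}\bigl(a^{i+i_1+\hdots+i_r}\phi_r(a)\,\mathrm{d}a\bigr)\,\Xsf_i,\qquad
\msf_2(\Xsf_i,\xsf_i)=\sfr=-\msf_2(\xsf_i,\Xsf_i).
\]
\end{cor}
\begin{proof}
In \S\ref{sec:model}, take $p'=a^{-n-2}p$ and $q'=a^n(q-g(v_2)p)$. The line bundles in \ref{lem:basis} become $\cO,\cO(n),\cO(-n-2),\cO(-2)$, and their cohomology has monomial basis $\bar1$, $a^i\bar q$, $a^{-1-i}\bar p$, $a^{-1}\overline{pq}$ for $0\leq i\leq n$.

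In \S\ref{sec:dual}, take generators $x_i,\xi_i,t$, and put $z=\sum a^ix_i$ and $\rho=\sum a^{-1-i}\xi_i$. Let $\Phi_\circ$ and $\Phi_-$ collect the exponents in $[-n-1,-1]$ and $(-\infty,-n-2]$ respectively, and keep the other ranges. Define $d$ by \eqref{eq:dshort}; this is dual to the stated products. Since $[z,\Phi_-]$ still has exponents $\leq-2$, \ref{lem:key} holds, and hence so does \ref{lem:dictionary}.

The second entry of \eqref{eq:tau} is now $-q'(a^{-n}z)-p'(a^{n+2}\Phi_-)+p'q'(a^2\Psi_-)$, which is regular on $\cU_2$. The rest of \S\ref{sec:main} is unchanged.
\end{proof}

\end{document}
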